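\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\gb}{\bar\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\xb}{x_{Bj}}
\allowdisplaybreaks

\title{\bf Forward $\pi^0$ production in deep inelastic scattering
beyond NNLO: the complete next-to-leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the cross section for forward $\pi^0$ production in deep inelastic
scattering to all orders in $\alpha_s$, at next-to-leading logarithmic
accuracy in $1/\xb$ and for any fixed ratio $E_\bot^2/Q^2$. It gives the
small-$\xb$ limit of the NNLO correction analytically, and the two highest
logarithms at every order beyond NNLO. The new ingredient is the NLO virtual
photon impact factor in the scheme of the forward hadron vertex. We calculate
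it in closed form from the matrix element of $e^+e^-\to q\bar qg$. It differs
from the closed form in the literature in two ways. Its $C_F$ part is a
function of the Mellin variable $\gamma$ instead of a constant, and it has
terms odd under $\gamma\leftrightarrow1-\gamma$ which the earlier extraction
could not determine. The first change is confirmed by the two- and three-loop
coefficient functions of $F_L$. The second is required by the resolved photon
limit. The results are analytic, and no numerical comparison with data is made.
\end{abstract}

\section{Introduction}

The H1 collaboration has measured neutral pions of large transverse momentum
$E_\bot$, emitted close to the proton direction, down to
$\xb=4\times10^{-5}$~\cite{h1}. In these events a large rapidity interval
separates two hard systems, the virtual photon and the parent parton of the
pion. They are therefore a natural place~\cite{mueller} to look for the
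Balitsky-Fadin-Kuraev-Lipatov (BFKL) ladder~\cite{bfkl}.

The next-to-leading order (NLO) calculations~\cite{nlo} showed that the cross
section is dominated at small $\xb$ by gluon exchange in the $t$-channel, which
first appears at ${\cal O}(\alpha_s^2)$. Aurenche, Basu, Fontannaz and
Godbole~\cite{abfg} treated both the direct and the resolved photon at NLO and
described the data well. They left two problems open. Their prediction changes
by a factor 2 with the renormalization scale, largely because the gluon
exchange channel of the direct term enters only at the Born level. For the same
reason they could not decide how much the ladder contributes. Recently Dong
{\it et al.}~\cite{dong} have computed the ${\cal O}(\alpha_s^3)$ (NNLO)
corrections at finite transverse momentum numerically, and found a reduced
scale dependence. This is the highest order available.

The resummed calculations use leading logarithms with kinematic
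improvements~\cite{kmo} or, for forward jets, the next-to-leading logarithmic
(NLL) kernel between lowest order vertices~\cite{nllkernel}. A complete NLL
result needs three quantities at NLO. The kernel is known~\cite{fl}. The hadron
vertex was calculated by Ivanov and Papa~\cite{ip}, who pointed out its
possible use for our process. The third is the virtual photon impact factor.

The momentum space calculation of this impact factor~\cite{bartels} has not
been brought to closed form. The light-front
calculations~\cite{beuf1,beuf2} give multiple integrals over dipole
configurations, in a scheme different from that of the hadron vertex. A closed
form was found by Balitsky and Chirilli~\cite{bc}. Ivanov, Murdaca and
Papa~\cite{imp} translated it to the standard BFKL scheme by means of the
$\gamma^*\gamma^*$ cross section of Ref.~\cite{ck}. That expression cannot be
combined with the hadron vertex, for two reasons. First, a collision of two
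photons of equal polarization fixes only the part of the correction which is
even under $\gamma\leftrightarrow1-\gamma$, whereas our process also involves
the odd part. Second, the $C_F$ term was inferred in Ref.~\cite{bc} from the
vacuum polarization. Colferai, Li and Sta\'sto~\cite{cls} have noticed that the
collinear limit of the longitudinal impact factor calls for a further $C_F$
term.

In this paper we calculate the impact factor directly in the standard scheme,
and deduce what is, to our knowledge, the first complete NLL cross section for
forward hadron production in deep inelastic scattering. Our main tool is the
known conformal relation between high energy scattering and $e^+e^-$
annihilation~\cite{conf,ccp}, which we apply to the entire photon wave function
at order $\alpha_s$.

Section~\ref{sec:frame} gives the published inputs and states the result.
Sections~\ref{sec:photon} and~\ref{sec:ladder} contain the derivation.
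Section~\ref{sec:h1} discusses the matching to NNLO and the H1 domain. In
Sec.~\ref{sec:comp} the result is tested against independent calculations.

\section{Theoretical framework}
\label{sec:frame}

Let $E_\bot$ be the pion transverse momentum in the $\gamma^*$-proton frame,
and $x_\pi$ its fraction of the proton light-cone momentum. After integration
over the pion azimuth,
\begin{equation}
\frac{d\sigma}{d\xb dQ^2dx_\pi dE_\bot^2}=\frac{\alpha}{\pi\xb Q^2}
\left[\Big(1-y+\frac{y^2}{2}\Big)\frac{d\sigma_T}{dx_\pi dE_\bot^2}
+(1-y)\frac{d\sigma_L}{dx_\pi dE_\bot^2}\right],
\end{equation}
where $y$ is the inelasticity. We study $\sigma_\lambda$, $\lambda=T,L$, for
$\xb\to0$ at fixed $Q^2$, $E_\bot$ and $x_\pi$, and drop terms suppressed by a
power of $\xb$. Quarks are massless. We use the $\overline{\rm MS}$ scheme,
with renormalization scale $\mu$ and a common scale $\mu_F$ for the parton
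distributions $f_a$ and the fragmentation functions $D_a$. Our notation is
\begin{gather}
\ab=\frac{N_c\alpha_s(\mu)}{\pi},\qquad b=\frac{11}{12}-\frac{n_f}{6N_c},\qquad
\hat K=\frac{67}{36}-\frac{\zeta_2}{2}-\frac{5n_f}{18N_c},\qquad
e^2=\sum_qe_q^2,\nonumber\\
\gb=1-\gamma,\qquad\kappa=\gamma\gb,\qquad v=\frac{\pi}{\sin\pi\gamma},\qquad
\chi=2\psi(1)-\psi(\gamma)-\psi(\gb),
\end{gather}
with $0<{\rm Re}\,\gamma<1$. A prime denotes the derivative of a function with
respect to its argument.

We rely on NLL high energy factorization~\cite{ff}, in the form given in
Eqs.~(7)--(15) of Ref.~\cite{ip}.\footnote{Equation numbers of Ref.~\cite{ip}
are those of the arXiv version.} For a parton carrying a fraction $x$ of the
proton momentum it reads
\begin{equation}
d\sigma_\lambda=\frac{1}{(2\pi)^2}\int\frac{d^2k}{k^2}\frac{d^2k'}{k'^2}\,
d\Phi_\pi(k')\,\langle k'|e^{Y{\cal K}}|k\rangle\,\Phi_\lambda(k),\qquad
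Y=\ln\frac{xQ^2}{\xb s_0},
\label{fact}
\end{equation}
where $s_0$ is an arbitrary scale. In $4+2\eps$ dimensions an impact factor is
defined by the limit $s_\Lambda\to\infty$ of
\begin{align}
\Phi(k)={}&\Big(\frac{s_0}{k^2}\Big)^{\omega(k^2)}\sum_f\int
\frac{dM_f^2}{2\pi}\,d\rho_f\,|\Gamma_f(k)|^2\,\theta(s_\Lambda-M_f^2)
\nonumber\\
&-\frac12\int d^{2+2\eps}l\,\frac{k^2}{l^2}\,\Phi^{(0)}(l)\,{\cal K}_r(l,k)
\ln\frac{s_\Lambda^2}{s_0(k-l)^2}.
\label{def}
\end{align}
Here $\Gamma_f$ is the vertex for the projectile and a Reggeized gluon to
produce a state $f$, of mass $M_f$ and phase space $d\rho_f$. With
$\bar\alpha_\eps=g^2N_c\Gamma(1-\eps)/[\pi(4\pi)^{1+\eps}]$,
\begin{equation}
\omega(k^2)=-\frac{\bar\alpha_\eps}{2\eps}
\frac{\Gamma^2(1+\eps)}{\Gamma(1+2\eps)}(k^2)^\eps,\qquad
{\cal K}_r(l,k)=\frac{\bar\alpha_\eps}{\pi^{1+\eps}\Gamma(1-\eps)(k-l)^2}.
\label{traj}
\end{equation}
The lowest order impact factor of a quark is
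${\cal C}=2\pi\alpha_s\sqrt{2C_F/N_c}$. The kernel acts on powers
as~\cite{fl}
\begin{align}
{\cal K}\,(k^2)^{\gamma-1}={}&\Big[\ab\chi+\ab^2\Big(\chi_1-\frac b2\chi'
-b\chi\ln\frac{k^2}{\mu^2}\Big)\Big](k^2)^{\gamma-1},
\label{kernel}\\
\chi_1={}&\hat K\chi-\frac b2\chi^2+\frac32\zeta_3-\frac{\chi''}{4}
+\frac{\pi^2v}{4}-\int_0^1du\,\frac{u^{-\gamma}+u^{-\gb}}{1+u}
\big[\zeta_2-{\rm Li}_2(u)\big]\nonumber\\
&-\frac{v^2\cos\pi\gamma}{4(1-2\gamma)}
\Big[3+\Big(1+\frac{n_f}{N_c^3}\Big)\frac{2+3\kappa}{3+4\kappa}\Big].\nonumber
\end{align}
The hadron vertex, including the parton distributions, is~\cite{ip}
\begin{gather}
\int\frac{d^2k}{k^2}(k^2)^{\gamma-1}d\Phi_\pi(k)=\pi{\cal C}\,dx_\pi\,
dE_\bot^2\,(E_\bot^2)^{\gamma-2}\,\frac{dx}{x}\,\big[H_0+\ab H_1\big],
\label{hadron}\\
H_0=\Big(\frac{x_\pi}{x}\Big)^{2\gb}\sum_a\frac{C_a}{C_F}f_a(x)
D_a\Big(\frac{x_\pi}{x}\Big),\nonumber\\
H_1=\frac{1}{2N_c}\int_{x_\pi/x}^1\frac{du}{u}
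\Big(\frac{x_\pi}{xu}\Big)^{2\gb}\sum_{a,c}\frac{C_a}{C_F}f_a(x)
D_c\Big(\frac{x_\pi}{xu}\Big)C_{ac}(x,u),\nonumber
\end{gather}
with $C_q=C_F$ and $C_g=N_c$. The coefficients $C_{qq}$, $C_{qg}$, $C_{gq}$ and
$C_{gg}$ are those of Sec.~4 of Ref.~\cite{ip}, at conformal spin $n=0$ and
with the exponent called $\gamma$ there equal to our $-\gb$. They are
normalized as in Eq.~(10) of Ref.~\cite{cimp}. They follow from Eq.~(\ref{def})
for an incoming parton, which is why $Y$ contains the photon-parton energy. We
use them unchanged.

We can now state the result. To NLL accuracy,
\begin{align}
\frac{d\sigma_\lambda}{dx_\pi dE_\bot^2}&=
\frac{4C_F\,\alpha\,\alpha_s^2(\mu)\,e^2}{3E_\bot^4}\int_{x_\pi}^1\frac{dx}{x}
\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\gamma}{2\pi i}
\Big(\frac{E_\bot^2}{Q^2}\Big)^{\gamma}\phi_\lambda(\gamma)\,R_\lambda,
\label{main}\\
R_\lambda&=e^{\ab\chi Y}\Big[H_0+\ab\,(H_1+\Delta_\lambda H_0)
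+\ab^2\,Y\,\Omega_\lambda H_0\Big],
\label{R}\\
\Omega_\lambda&=\chi_1+\frac{b\chi}{2}\Big[
\ln\frac{x_\pi^2\mu^4}{x^2E_\bot^2Q^2}+\frac{\phi_\lambda'}{\phi_\lambda}\Big].
\label{Omega}
\end{align}
The familiar lowest order impact factor is $\phi_\lambda=m_\lambda B_\lambda$,
where
\begin{gather}
m_L=\frac{\Gamma(\gb)\Gamma^3(1+\gamma)}{\gamma\,\Gamma(2+2\gamma)},\qquad
m_T=\frac{1+\gamma}{\gamma}\,m_L,\nonumber\\
B_L=\frac{3\gb}{3-2\gamma}B,\qquad B_T=\frac{3(2-\gamma)}{2(3-2\gamma)}B,\qquad
B=\frac{\Gamma^2(\gb)}{\Gamma(2\gb)}.
\label{born}
\end{gather}
The product $\phi_\lambda$ is even under $\gamma\leftrightarrow\gb$. Its NLO
correction is
\begin{align}
\Delta_\lambda={}&\frac{C_F}{2N_c}\,c_\lambda
+\frac\chi2\Big[\ln\frac{s_0}{Q^2}+\frac{m_\lambda'}{m_\lambda}\Big]
+b\Big[\ln\frac{\mu^2}{Q^2}+\frac{\phi_\lambda'}{\phi_\lambda}\Big]
-\frac{\chi'}{2}-v^2+2\zeta_2+\hat K+\rho_\lambda,
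\label{Delta}\\
c_\lambda={}&v^2-\chi^2-3\chi+\frac3\kappa+\frac{1-2\eta_\lambda}{\kappa+2}
-2\zeta_2-2,
\label{c}\\
\rho_\lambda={}&\frac12-\frac{3}{4\kappa}-\frac{5}{4(\kappa+2)}
+\eta_\lambda\frac{2\kappa-1}{\kappa(\kappa+2)},\qquad
\eta_T=\frac{\gamma}{2-\gamma},\quad\eta_L=-\frac{\gamma}{\gb}.
\label{rho}
\end{align}
Four features of these formulas bear on the problems raised in
Ref.~\cite{abfg}.

1) The term of order $\alpha_s^2$ is the high energy limit of the gluon
exchange graphs of the NLO calculations. The next term of $R_\lambda$, namely
$\ab[(\chi Y+\Delta_\lambda)H_0+H_1]$, gives the whole small-$\xb$ limit of the
NNLO correction, the constant as well as the logarithm.

2) For every $n\ge2$ the two highest logarithms at order $\alpha_s^{n+2}$ are
given by
\begin{equation}
R_\lambda^{(n)}=\ab^n\left\{\frac{(\chi Y)^n}{n!}H_0+Y^{n-1}\Big[
\frac{\chi^{n-1}}{(n-1)!}(H_1+\Delta_\lambda H_0)
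+\frac{\chi^{n-2}}{(n-2)!}\Omega_\lambda H_0\Big]\right\}.
\label{orders}
\end{equation}
All these terms lie beyond NNLO.

3) The scale dependence of the gluon exchange channel is compensated for any
number of rungs. The logarithmic derivative of $\alpha_s^2e^{\ab\chi Y}$ with
respect to $\mu^2$ is $-\ab b\,(2+\ab\chi Y)$. It is cancelled by $\ab b$ from
$\Delta_\lambda$, $\ab b$ from $H_1$ and $\ab^2b\chi Y$ from $\Omega_\lambda$.
The dependence on $\mu_F$ is cancelled by the collinear counterterms in $H_1$,
and that on $s_0$ by a term $\frac12\chi\ln s_0$ in each vertex. What remains
is beyond NLL accuracy.

4) There is no photon factorization scale, since direct and resolved terms are
not separated. The logarithms of $E_\bot^2/Q^2$ which build the resolved photon
appear as poles at $\gamma=0$.

\section{The photon wave function at NLO}
\label{sec:photon}

Let $z_i$ be the fraction of the photon light-cone momentum $q^+$ carried by
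parton $i$, with $i=1,2,3$ for $q,\bar q,g$. We choose a small cut $\xi$ and
keep in the wave function the gluons with $z_3>\xi$. The partons cross the
target as Wilson lines at fixed transverse positions $r_i$~\cite{balitsky}. If
$\sigma(r_{12})$ is the cross section of a $q\bar q$ dipole, color conservation
gives for two-gluon exchange
\begin{equation}
\sigma_{q\bar qg}=\sigma(r_{12})+\frac{N_c}{2C_F}
\big[\sigma(r_{13})+\sigma(r_{23})-\sigma(r_{12})\big].
\label{color}
\end{equation}
In this section we calculate the average ${\cal W}_\lambda$ of the cross
section over the wave function, for $\sigma(r)=r^{2\gamma}$.

The first step is to turn ${\cal W}_\lambda$ into an $e^+e^-$ observable by a
conformal transformation~\cite{conf,ccp}. Conformal symmetry is exact at the
order needed, because the current is not renormalized and the $\beta$ function
enters the wave function only at order $\alpha_s^2$. No regulator spoils it.
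The bracket in Eq.~(\ref{color}) involves tree graphs only. The term
$\sigma(r_{12})$, summed over $q\bar q$ and $q\bar qg$, is the same as in an
abelian theory, where it is given by a correlator of four conserved currents
and needs no cut.

Consider the squared invariant mass $\hat M^2$ and the operator
$\hat X^2=\sum_{i<j}z_iz_jr_{ij}^2$, which is the internal part of a special
conformal generator. They generate an $SL(2,\mathbb R)$ group commuting with
$q^+$ and the helicity. The photon state is proportional to
$(\hat M^2+Q^2)^{-1}|J_\lambda\rangle$, where $|J_\lambda\rangle$ is created by
the current at $x^+=0$. Since the current is local,
$\hat X^2|J_\lambda\rangle=0$. The commutation relations then fix the action of
$\hat X^2$ on all states $f(\hat M^2)|J_\lambda\rangle$ in terms of the
dimension of the current. The decomposition of the photon into eigenstates
$|X,\lambda\rangle$ of $\hat X^2$ therefore has the same weight as at lowest
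order. This weight is $Q^2K_\lambda^2(QX)\,dX^2$, with the Bessel functions
$K_T=K_1$ and $K_L=K_0$.\footnote{The same Bessel functions of $QX$ appear in
the explicit $q\bar qg$ wave functions of Ref.~\cite{beuf1}.} Different values
of $X$ do not interfere, since the cross section is diagonal in the $r_i$ and
$z_i$.

The group element $\exp[i\pi(\hat M^2+\hat X^2)/4]$, in any unit of mass,
exchanges $\hat M^2$ and $\hat X^2$. It is the map $x^+\to-1/x^+$ between null
infinity and the plane $x^+=0$. It takes an outgoing parton with transverse
momentum $k_i$ to a parton at $r_i=k_i/z_i$, with the same $z_i$ and
color~\cite{conf}. So the partons in $|X,\lambda\rangle$ are distributed like
the decay products of a timelike photon of mass $X$ and polarization $\lambda$.

In the rest frame of that photon let $x_i$ be the energy fractions, with
$x_1+x_2+x_3=2$. Let $n_i=(1,{\bf n}_i)$ be the parton directions and
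$n=(1,{\bf n})$ the null vector which defines $q^+$. Then
$z_i=x_i\,(n_i\cdot n)/2$ and $r_{ij}^2=s_{ij}/(z_iz_j)$, where $s_{ij}$ is the
squared mass of the pair. Hence
\begin{gather}
{\cal W}_\lambda=\frac{\alpha N_ce^2}{3\pi}\int_0^\infty dX^2\,
Q^2K_\lambda^2(QX)\,X^{2\gamma}\,\Big\langle w_{12}+\frac{N_c}{2C_F}
(w_{13}+w_{23}-w_{12})\Big\rangle_\lambda,
\label{map}\\
w_{ij}=\Big[\frac{2\,n_i\cdot n_j}{(n_i\cdot n)(n_j\cdot n)}\Big]^\gamma.
\nonumber
\end{gather}
The prefactor is read from the lowest order wave functions. The average is
normalized to the annihilation rate,
$\langle1\rangle_\lambda=1+3\alpha_sC_F/4\pi$. The $X$ integral equals
$(4/Q^2)^\gamma\,m_\lambda\,\gamma\,\Gamma(1+\gamma)/\Gamma(\gb)$.

The Born distributions of the angle $\theta$ between the quark and ${\bf n}$
are $W_T=\frac34(1+\cos^2\theta)$ and $W_L=\frac32\sin^2\theta$. With
$w_{12}=(z_1z_2)^{-\gamma}$ they give
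$\langle w_{12}\rangle_\lambda=B_\lambda$. The three-parton distribution
is~\cite{esw}
\begin{equation}
\frac{\alpha_sC_F}{2\pi}\,\frac{dy_1dy_2}{y_1y_2}\,
\big[x_1^2W_\lambda(\theta_1)+x_2^2W_\lambda(\theta_2)\big],\qquad y_i=1-x_i,
\label{3jet}
\end{equation}
multiplied by the normalized measure on the orientations of the event.

We first average over the orientation, or equivalently over ${\bf n}$, and
denote this average by a bar. For a pair $(i,j)$ with opening angle
$\theta_{ij}$, and $k$ the third parton, put
\begin{equation}
t=t_{ij}=\cot^2\frac{\theta_{ij}}{2}=\frac{y_iy_j}{y_k}.
\end{equation}
Introduce a velocity $u=(\sqrt{1+{\bf u}^2},{\bf u})$ and the function
$F=\overline{w_{ij}\,(u\cdot n)^{-2\gb}}$. The integrand has degree $-2$ in $n$
and degree zero in $n_i$ and $n_j$. So $F$ is Lorentz invariant, and depends
only on $2(u\cdot n_i)(u\cdot n_j)/(n_i\cdot n_j)-1$, which equals $t$ at
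${\bf u}=0$. Take ${\bf u}$ along a unit vector ${\bf e}$ in the event plane,
at an angle $\beta$ from the bisector of the pair. The terms of second order in
${\bf u}$ give
\begin{equation}
\gb(3-2\gamma)\,\overline{w_{ij}({\bf e}\cdot{\bf n})^2}-\gb F
=tF'+(1+t)\cos^2\!\beta\,\big[2(tF')'-F'\big].
\label{second}
\end{equation}
For ${\bf e}$ normal to the plane the right-hand side is $(1+t)F'$. The sum
over three orthogonal directions is Legendre's equation,
$[t(1+t)F']'=-\kappa F$. As $F$ is regular at $t=0$, where it equals $B$, we
have $F=BP(t)$ with
\begin{equation}
P(t)={}_2F_1(\gamma,\gb;1;-t).
\end{equation}
For ${\bf e}={\bf n}_i$ or ${\bf n}_j$ one has $(1+t)\cos^2\beta=t$. For
${\bf e}={\bf n}_k$, momentum conservation along the bisector gives
$(1+t)\cos^2\beta=t\,(1+4y_k/x_k^2)$. Equation~(\ref{second}) then yields, for
$a=1,2$,
\begin{equation}
\overline{w_{ij}W_\lambda(\theta_a)}=B_\lambda\left\{P
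+\frac{\eta_\lambda}{\kappa}\,t\Big[(tP')'
+\delta_{ak}\frac{2y_k}{x_k^2}\big(2(tP')'-P'\big)\Big]\right\}.
\label{orient}
\end{equation}

Next we integrate $(x_1^2+x_2^2)\,dy_1dy_2/(y_1y_2)$ at fixed $t$. For the
moment we replace the cut $z_3>\xi$ by the rotation invariant cut
$t_{12}>\delta^2$. Define
\begin{equation}
\tau=\frac{1}{1+t},\qquad\ell=\ln\Big(1+\frac1t\Big),\qquad
\ell_1=(1+2t)\ell-2.
\end{equation}
For the pair $(1,2)$ we have $y_2=t(1-y_1)/(y_1+t)$, and the density in $t$ is
\begin{equation}
A(t)=2\int_0^1dy_1\frac{(1-y_1)^2}{t(y_1+t)}=\frac{2\ell-3}{t}+3\ell+\ell_1.
\label{A}
\end{equation}
For the pair $(1,3)$ we have $y_2=y_1(1-y_1)/(y_1+t)$, and the cut is
$y_1>\delta\sqrt t$. Up to terms which vanish with $\delta$ the density is
\begin{equation}
G(t)=\int_{\delta\sqrt t}^1dy_1\frac{(1-y_1)^2+(1-y_2)^2}{y_1(y_1+t)}
=-\frac1t\Big[\ln(\delta^2t)+2\ell+\frac32\Big]-2\ell_1.
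\label{G}
\end{equation}
The pair $(2,3)$ has the same density.

The remaining integrals, all over $0<t<\infty$, are
\begin{gather}
\int\ell P\,dt=\frac1\kappa,\qquad\int\ell_1P\,dt=\frac{1}{\kappa+2},\qquad
\int\tau P\,dt=v,\qquad\int\tau^2P\,dt=\kappa v,
\label{int1}\\
\int(P-\tau)\,\big\{1,\ \ln t,\ \ell\big\}\,\frac{dt}{t}
=\Big\{\chi,\ \ \frac{\chi^2+v^2}{2}-\zeta_2,\ \ \frac{v^2-\chi^2}{2}\Big\},
\label{int2}
\end{gather}
together with $\int\tau\ell\,dt=\zeta_2$ and $\int\tau\ell_1\,dt=2-\zeta_2$. To
obtain Eq.~(\ref{int1}), note that the operator
$\partial_t\,t(1+t)\,\partial_t$ maps $P,\ell,\ell_1,\tau$ to
$-\kappa P,\,0,\,2\ell_1,\,-\tau^2$, and integrate by parts. The third integral
is Mehler's formula $\int P(t)\,dt/(1+t+t')=vP(t')$ at $t'=0$. The first two
entries of Eq.~(\ref{int2}) come from expanding at $s=0$ the Mellin transform
\begin{equation}
\int t^{s-1}(P-\tau)\,dt=\frac{\Gamma(s)\Gamma(\gamma-s)\Gamma(\gb-s)}
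{\Gamma(\gamma)\Gamma(\gb)\Gamma(1-s)}-\frac{\pi}{\sin\pi s}.
\end{equation}
The last entry also uses $\int P\ln(1+t)\,dt/t=v^2$, which is Mehler's formula
integrated against $dt'/(1+t')$.

For the terms proportional to $\eta_\lambda$ we need
$D[h]=\int h\,(tP')'dt=(th')_{t=0}+\int(th')'P\,dt$. For $h=\ell$, $t\ell$ and
$t\ell_1$, the function $(th')'$ equals $\tau^2$, $\ell-\tau-\tau^2$ and
$4\ell_1-3\ell+3\tau+\tau^2$ respectively. Thus
\begin{gather}
D[1]=0,\qquad D[\ln t]=1,\qquad D[\ell]=\kappa v-1,\nonumber\\
D[t\ell]=\frac1\kappa-(1+\kappa)v,\qquad
D[t\ell_1]=\frac{4}{\kappa+2}-\frac3\kappa+(3+\kappa)v.
\label{D}
\end{gather}

We can now evaluate the abelian term $\langle w_{12}\rangle_\lambda$. This
observable is infrared and collinear safe. The virtual and unresolved
contributions have the Born angular distribution, so their sum is fixed by the
total rate. Writing
$\langle w_{12}\rangle_\lambda=B_\lambda[1+(\alpha_sC_F/2\pi)c_\lambda]$, we get
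\begin{equation}
c_\lambda=\frac32+\int A\,(P-1)\,dt+\frac{\eta_\lambda}{\kappa}D[tA].
\label{abelian}
\end{equation}
Since $\int A(1-\tau)\,dt=\int(\ell-\tau+\ell_1)\,dt=3/2$, the first two terms
add up to $\int A(P-\tau)\,dt$, which is given by Eqs.~(\ref{int1})
and~(\ref{int2}). Equation~(\ref{D}) gives $D[tA]=-2\kappa/(\kappa+2)$. The
result is Eq.~(\ref{c}).

The second term of the average in Eq.~(\ref{map}) has the form
$\frac14\ab B_\lambda(I_0+\eta_\lambda I_2/\kappa)$. It involves the density
\begin{equation}
2G-A=-\frac1t\big[4\ln\delta+2\ln t+6\ell\big]-3\ell-5\ell_1.
\end{equation}
In $I_0$ we write $P=\tau+(P-\tau)$. The first piece gives
$\tau_{13}+\tau_{23}-\tau_{12}=2y_1y_2/(x_1x_2x_3)$, whose integral with the
weight $(x_1^2+x_2^2)/(y_1y_2)$ is $8(\zeta_2-1)$. The second piece converges
at both ends of the $t$ range, so that Eq.~(\ref{G}) applies. Therefore
\begin{align}
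I_0&=8(\zeta_2-1)+\int(2G-A)(P-\tau)\,dt\nonumber\\
&=-4\chi\ln\delta+2\chi^2-4v^2+8\zeta_2+2-\frac3\kappa-\frac{5}{\kappa+2}.
\label{I0}
\end{align}
The term with $\delta_{ak}$ in Eq.~(\ref{orient}) has the weight
$2\,dy_1dy_2/y_1$ for the pair $(1,3)$, which integrates to $2(1/t-\ell)\,dt$.
Including the pair $(2,3)$, and using $\int(1-t\ell)P'dt=1/\kappa-v-1$, we find
\begin{align}
I_2&=D[t(2G-A)]+4\int(1-t\ell)\big[2(tP')'-P'\big]dt\nonumber\\
&=\Big[4+\frac{12}{\kappa}-\frac{20}{\kappa+2}-(12+8\kappa)v\Big]
+\Big[4-\frac{12}{\kappa}+(12+8\kappa)v\Big]=\frac{8\kappa-4}{\kappa+2}.
\label{I2}
\end{align}

Finally we return to the cut $z_3>\xi$. The combination $w_{13}+w_{23}-w_{12}$
vanishes for collinear gluons, so for $\delta,\xi\to0$ only soft gluons
contribute between the two cuts. For them
$t_{12}=z_3^2r_{13}^2r_{23}^2/(z_1z_2r_{12}^4)$. In units where $r_{12}=1$, the
relative correction to be added is
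\begin{equation}
\ab\int\frac{d^2r_3}{2\pi}\,
\frac{r_{13}^{2\gamma}+r_{23}^{2\gamma}-1}{r_{13}^2r_{23}^2}\,
\ln\frac{\delta\sqrt{z_1z_2}}{\xi\,r_{13}r_{23}}.
\label{cut}
\end{equation}
We use the standard formula, for a unit vector ${\bf e}$,
\begin{equation}
\int\frac{d^dk}{\pi^{d/2}}\frac{1}{(k^2)^{p}\,[(k-{\bf e})^2]^{p'}}=
\frac{\Gamma(\frac d2-p)\Gamma(\frac d2-p')\Gamma(p+p'-\frac d2)}
{\Gamma(p)\Gamma(p')\Gamma(d-p-p')}.
\label{bubble}
\end{equation}
With $(r_{13}^2r_{23}^2)^a$ in place of the logarithm, it gives
$\chi+\frac a2(\chi^2+3\chi')+{\cal O}(a^2)$ for the integral in
Eq.~(\ref{cut}). The Born average of $\ln(z_1z_2)$ with the weight $w_{12}$ is
$-B_\lambda'/B_\lambda$. When Eq.~(\ref{cut}) is added, $\delta$ cancels and
\begin{equation}
\frac{{\cal W}_\lambda}{{\cal W}_\lambda^{(0)}}=1+\ab\Big[
\frac{C_F}{2N_c}c_\lambda-\chi\ln\xi-\frac\chi2\frac{B_\lambda'}{B_\lambda}
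+\frac{\chi^2-3\chi'}{4}-v^2+2\zeta_2+\rho_\lambda\Big].
\label{W}
\end{equation}

\section{Coupling to the ladder}
\label{sec:ladder}

It remains to include the gluons with $z<\xi$, in the scheme defined by
Eq.~(\ref{def}). Write the cross section of a projectile as
$\int d^2k\,\Phi(k){\cal F}(k)/k^2$. The choice ${\cal F}=(k^2)^{-\gamma}$
selects a Mellin moment of $\Phi$.

The dipole cross section is the average of
$2[1-{\rm tr}\,U(r_1)U^\dagger(r_2)/N_c]$, integrated over impact parameter,
where $U$ is a Wilson line. The Fourier transform of the same trace is the
cross section for a single line to acquire transverse momentum $l$. Call the
latter ${\cal C}{\cal F}_\xi(l)/l^2$. Since $\sigma(0)=0$,
\begin{equation}
\sigma(r)=2\,{\cal C}\int\frac{d^2l}{l^2}\,(1-e^{il\cdot r})\,{\cal F}_\xi(l).
\label{dipole}
\end{equation}
At lowest order ${\cal F}_\xi={\cal F}$, and
$\sigma(r)=2\pi{\cal C}(r^2/4)^\gamma\Gamma(\gb)/[\gamma\Gamma(1+\gamma)]$.
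Inserted in Eq.~(\ref{map}), this gives the first term of
\begin{equation}
\int\frac{dk^2}{k^2}\Big(\frac{k^2}{Q^2}\Big)^{-\gamma}\Phi_\lambda(k)
={\cal C}\,\frac{2\alpha N_ce^2}{3\pi}\,\phi_\lambda\,
\big[1+\ab\Delta_\lambda\big],
\label{moment}
\end{equation}
which defines $\Delta_\lambda$.

The function ${\cal F}_\xi$ does not depend on the projectile. We can therefore
obtain it from the known vertices of a quark, by removing the gluons with
$z>\xi$. (The relation between Wilson lines and Reggeon vertices is discussed
in Ref.~\cite{caronhuot}.) We let $\xi\to0$ at fixed $\eps>0$, and put
$L=\ln(\xi\sqrt{s_0}/|l|)$.

A real gluon of momentum $k-l$ is emitted with the weight ${\cal K}_r\,dz/z$,
and the cut on $M_f^2$ means $z>(k-l)^2/s_\Lambda$. After the subtraction in
Eq.~(\ref{def}), its contribution to ${\cal F}_\xi/{\cal F}$ is
\begin{multline}
\int d^{2+2\eps}k\,{\cal K}_r(l,k)\Big(\frac{k^2}{l^2}\Big)^{-\gamma}
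\ln\frac{\xi\sqrt{s_0}}{|k-l|}\\
=\bar\alpha_\eps(l^2)^\eps\Big[\Big(\frac1\eps+\chi\Big)L+\frac{1}{2\eps^2}
-\frac{\zeta_2}{2}-\frac{\chi^2-\chi'}{4}+{\cal O}(\eps)\Big].
\label{real}
\end{multline}
Here we used Eq.~(\ref{bubble}) and its derivative with respect to $p'$, at
$p=\gamma$ and $p'=1$.

The full relative virtual correction for a quark is Eq.~(36) of
Ref.~\cite{ip}. It can be written as
\begin{multline}
\omega(l^2)\Big\{\ln\frac{s_0}{l^2}
+\frac{C_F}{N_c}\Big[\frac{2}{\eps(1+2\eps)}+1\Big]
+\psi(1-\eps)-2\psi(1+\eps)+\psi(1)\\
-\frac12+\frac{14+9\eps-2(1+\eps)n_f/N_c}{2(1+2\eps)(3+2\eps)}\Big\}.
\label{quark}
\end{multline}
The part with $z>\xi$ is twice the correction to the color form factor from the
quark-gluon Fock state. The exchanged momentum is absorbed either by the gluon
or by the quark. The color factors are $N_c/2$ and $C_F-N_c/2$, and the
relative momentum is shifted by $(1-z)l$ and $-zl$ respectively. After wave
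function renormalization each transverse integral is the one which defines
$\omega$, taken at the shift. This part is thus
\begin{align}
&\omega(l^2)\int_\xi^1dz\,\frac{1+(1-z)^2+\eps z^2}{z}
\Big[(1-z)^{2\eps}+\Big(\frac{2C_F}{N_c}-1\Big)z^{2\eps}\Big]\nonumber\\
&\qquad=\omega(l^2)\Big\{-2\ln\xi+2\psi(1)-2\psi(1+2\eps)-\frac{3}{2(1+2\eps)}
\nonumber\\
&\qquad\qquad\qquad
+\Big(\frac{2C_F}{N_c}-1\Big)\Big[\frac{1}{\eps(1+2\eps)}+\frac12\Big]\Big\}.
\label{hard}
\end{align}
In the difference of Eqs.~(\ref{quark}) and~(\ref{hard}) the $C_F$ terms cancel
for all $\eps$, as they must for a Wilson line. What is left is
\begin{align}
&\omega(l^2)\Big\{2L+\frac1\eps+\psi(1-\eps)-\psi(1)+2\psi(1+2\eps)
-2\psi(1+\eps)\nonumber\\
&\qquad\qquad+\frac{11+7\eps-2(1+\eps)n_f/N_c}{2(1+2\eps)(3+2\eps)}\Big\}
\nonumber\\
&\qquad=\bar\alpha_\eps(l^2)^\eps\Big[-\frac L\eps-\frac{1}{2\eps^2}
-\frac b\eps+\frac{\zeta_2}{2}+\hat K+{\cal O}(\eps)\Big].
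\label{virt}
\end{align}
The infrared poles cancel between Eqs.~(\ref{real}) and~(\ref{virt}). The pole
$b/\eps$ is removed by renormalizing the coupling in ${\cal C}$. Hence
\begin{equation}
{\cal F}_\xi(l)=(l^2)^{-\gamma}\Big\{1+\ab\Big[
\frac\chi2\ln\frac{\xi^2s_0}{l^2}+b\ln\frac{\mu^2}{l^2}
-\frac{\chi^2-\chi'}{4}+\hat K\Big]\Big\}.
\label{Fxi}
\end{equation}
The correction in Eq.~(\ref{Fxi}) multiplies the lowest order wave function,
whose response to $(l^2)^{-\gamma}$ is proportional to
$(Q^2)^{-\gamma}\phi_\lambda$. Differentiating this response with respect to
$\gamma$ shows that $\ln l^2$ is replaced by
$\ln Q^2-\phi_\lambda'/\phi_\lambda$. We add Eq.~(\ref{W}) and use
$\phi_\lambda=m_\lambda B_\lambda$. The terms in $\ln\xi$ and $\chi^2/4$
cancel, and we obtain Eq.~(\ref{Delta}).

The cross section now follows from Eq.~(\ref{fact}). By Eq.~(\ref{moment}),
$\Phi_\lambda/k^2$ is a superposition of the powers $(k^2)^{\gamma-1}$. To NLL
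accuracy these evolve as
\begin{equation}
e^{Y{\cal K}}(k^2)^{\gamma-1}=(k^2)^{\gamma-1}\Big\{e^{\ab\chi Y}\Big[1
+\ab^2Y\Big(\chi_1-b\chi\ln\frac{k^2}{\mu^2}\Big)\Big]
-\frac b2\,\ab^2Y\,\partial_\gamma\big(\chi e^{\ab\chi Y}\big)\Big\}.
\end{equation}
This is verified by differentiating with respect to $Y$, and using
Eq.~(\ref{kernel}) and its $\gamma$ derivative. We integrate the last term by
parts in $\gamma$. There is no boundary term, because $\phi_\lambda$ decreases
exponentially along the contour. The derivative then acts on
$(k^2/Q^2)^\gamma\phi_\lambda$, and the lowest order hadron vertex sets
$|k|=xE_\bot/x_\pi$. This gives $\Omega_\lambda$. Using Eq.~(\ref{hadron}) and
${\cal C}^2/(2\pi)^2=2\alpha_s^2C_F/N_c$, we arrive at
Eqs.~(\ref{main})--(\ref{Omega}).

\section{Implications for the H1 domain}
\label{sec:h1}

At HERA the terms suppressed by powers of the energy are not negligible, so the
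resummed result should be combined with fixed order. The terms with $n=0$ and
$n=1$ are already contained in the NNLO cross section of Ref.~\cite{dong}. One
therefore adds to that cross section Eq.~(\ref{main}), with $R_\lambda$
replaced by
\begin{align}
\sum_{n\ge2}R_\lambda^{(n)}={}&\big(e^{\ab\chi Y}-1-\ab\chi Y\big)H_0
+\ab\big(e^{\ab\chi Y}-1\big)(H_1+\Delta_\lambda H_0)\nonumber\\
&+\ab^2Ye^{\ab\chi Y}\Omega_\lambda H_0.
\label{match}
\end{align}
The sum is exact through ${\cal O}(\alpha_s^3)$ and has NLL accuracy at all
higher orders. Equation~(\ref{match}) is the part of the ladder which NNLO
omits, so the need for resummation can be studied directly from it.

The photon correction is large and negative, as was already found in
Ref.~\cite{imp}. At $\gamma=1/2$, with $s_0=\mu^2=Q^2$ and $n_f=4$,
Eq.~(\ref{Delta}) gives $\Delta_T\simeq-13.4$ and $\Delta_L\simeq-10.1$. The
factor $1+\ab\Delta_\lambda$ is then negative at this point for realistic
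couplings. To the same accuracy the correction can be put in the exponent,
where it shifts $Y$ by $\Delta_\lambda/\chi\simeq-4.8$ and $-3.6$. For
$x\simeq0.1$, the typical value quoted in Ref.~\cite{abfg}, the whole interval
$\ln(x/\xb)$ at H1 lies between about 3 and 8.

This is in line with the suggestion of Ref.~\cite{abfg} that the ladder has too
little room to develop. It is only an indication: the shift depends on $s_0$,
only its sum with the hadron correction is physical, and $\gamma=1/2$ dominates
only at large $Y$. A conclusion about the data requires the numerical
integration of Eq.~(\ref{match}) with the experimental cuts, which we have not
performed.

\section{Comparison with other perturbative calculations}
\label{sec:comp}

Let $\Delta_\lambda^{\rm IMP}$ be the correction given in Eqs.~(12) and~(13) of
Ref.~\cite{imp}, where $\gamma=\frac12-i\nu$. Partial fractions and the
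recurrence of the $\psi$ function give, for both polarizations,
\begin{equation}
\Delta_\lambda-\Delta_\lambda^{\rm IMP}=
\frac{C_F}{2N_c}\Big(c_\lambda-\frac32\Big)
+\Big[b\frac{\phi_\lambda'}{\phi_\lambda}-\frac{\chi'}{2}
+\frac\chi2\Big(\frac1\gb-\frac1\gamma\Big)\Big].
\label{diff}
\end{equation}
The square bracket is odd under $\gamma\leftrightarrow\gb$. Apart from the
$C_F$ term, we thus reproduce the entire even part of
Refs.~\cite{bc,ck,imp} by a different method. The agreement includes the
rational functions and the constant $85/36+\pi^2/4-5n_f/(18N_c)$, so it tests
both Sec.~\ref{sec:photon} and Sec.~\ref{sec:ladder}. The two differences can
be tested separately.

Consider first the $C_F$ term. In Ref.~\cite{bc} it is fixed by the limit
without a target, which determines the total probability of the Fock states.
This corresponds to $\gamma=0$, where indeed $c_\lambda=3/2$. But the emission
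of a gluon also changes the distance between the quark and the antiquark, and
this gives the other terms of Eq.~(\ref{abelian}). For example,
$c_T(\frac12)\simeq0.72$ and $c_L(\frac12)\simeq1.91$.

Near $\gamma=1$ these terms are constrained by inclusive deep inelastic
scattering. Equations~(\ref{born}) and~(\ref{c}) give
\begin{equation}
\gb\phi_L=1-\frac\gb3+\Big(\frac{34}{9}-\zeta_2\Big)\gb^2+\dots,\qquad
c_L=\frac1\gb+4(1-\zeta_3)\gb+\dots
\label{expand}
\end{equation}
Put $a_s=\alpha_s/4\pi$ and consider moments near $N=1$, where $\gb$ plays the
role of the gluon anomalous dimension. Equating the collinear and the high
energy expressions of $F_L$, as in Ref.~\cite{ch}, and keeping only the $C_F$
correction, we have
\begin{equation}
C_{L,g}+\frac{C_{L,q}\,\gamma_{qg}}{\gb}
=\frac43n_fa_s\,\gb\phi_L\,\big[1+2a_sC_Fc_L\big].
\label{ope}
\end{equation}
We have omitted the $\overline{\rm MS}$ normalization factor of the gluon,
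which is $1+{\cal O}(\gb^3)$. On the left, $C_{L,q}=2C_Fa_s$ and
$\gamma_{qg}=\frac43n_fa_s(1+\frac53\gb+\frac{14}{9}\gb^2+\dots)$~\cite{ch}.
The pole at $\gb=0$ is matched by that of $c_L$, which a constant $c_L$ could
not do. This is the kind of term found missing in Ref.~\cite{cls}. The regular
terms give the $C_F$ part of the gluon coefficient function,
\begin{equation}
C_{L,g}\Big|_{C_F}=C_Fn_fa_s^2\Big[-\frac{16}{3}
+\frac83\Big(\frac{56}{9}-\zeta_2-4\zeta_3\Big)\gb+\dots\Big].
\end{equation}
The number $-16/3$ is the first moment of the $C_Fn_f$ term of the two-loop
coefficient function~\cite{zvn}. For a quark target, $\gb$ in the second term
is replaced by $4C_Fa_s/(N-1)$. The three-loop pure singlet coefficient
function must then contain
\begin{equation}
\frac{C_F^2n_fa_s^3}{x}\Big(\frac{1792}{27}-\frac{32}{3}\zeta_2
-\frac{128}{3}\zeta_3\Big),
\end{equation}
in agreement with the calculation of Vermaseren, Vogt and Moch~\cite{vvm}.

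For transverse photons Eq.~(\ref{c}) gives $c_T(1)=1/2$. In units of
$\alpha_sC_F/2\pi$, the relative two-loop correction to the first moment of
$P_{qg}$~\cite{esw} is $3/2$. In $F_T=F_2-F_L$ one subtracts $C_{L,q}$, which
is 1 in these units. The difference is $1/2$, as required.

Consider now the odd terms. They drop out of
$\Delta_\lambda(\gamma)+\Delta_\lambda(\gb)$, the combination from which
$\Delta_\lambda^{\rm IMP}$ was extracted, but they contribute to
Eq.~(\ref{main}). They can be tested for $k^2\gg Q^2$, where the resolved
photon picture applies. There $\nu(k^2)=\Phi_\lambda^{(0)}/{\cal C}$ counts the
quarks and antiquarks in the photon. At the next order gluons are counted too,
with the weight $N_c/C_F$, and the coupling is taken at the scale $k^2$.
According to Eq.~(\ref{def}), a gluon scattered to transverse momentum $k$
belongs to the impact factor if its fraction exceeds $z_0=|k|/\sqrt{s_0}$. A
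quark of fraction $z$ radiates $(\alpha_sC_F/\pi)[\ln(z/z_0)-\frac34]$ such
gluons per unit of the logarithm of the squared scale. The two highest
logarithms of the correction must therefore be
\begin{equation}
\ab\Big[\ln\frac{\sqrt{s_0}}{|k|}+\langle\ln z\rangle_\lambda-\frac34\Big]
\int_0^{k^2}\frac{dl^2}{l^2}\,\nu(l^2)-\ab b\,\nu(k^2)\ln\frac{k^2}{\mu^2},
\end{equation}
where $2\langle\ln z\rangle_\lambda=-B_\lambda'(0)/B_\lambda(0)$. In Mellin
space this means
\begin{equation}
\Delta_\lambda=\frac{1}{2\gamma}\Big[\ln\frac{s_0}{Q^2}
+\frac{m_\lambda'}{m_\lambda}-\frac1\gamma-\frac32\Big]
+b\frac{\phi_\lambda'}{\phi_\lambda}+{\cal O}(\gamma^0).
\end{equation}
Equation~(\ref{Delta}) has exactly these poles, for both polarizations. The
bracket in Eq.~(\ref{diff}) contributes
$1/(2\gamma)+b\phi_\lambda'/\phi_\lambda$ to them, so the resolved limit is not
reproduced without it.

We have not compared Eq.~(\ref{W}) directly with the light-front integrals of
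Ref.~\cite{beuf2}, nor the ${\cal O}(\alpha_s^3)$ term of Eq.~(\ref{main}) with
the numerical results of Ref.~\cite{dong}. Both would be further tests.

\section{Conclusions}

Equations~(\ref{main})--(\ref{rho}) give the forward $\pi^0$ cross section at
small $\xb$ with complete NLL accuracy, for transverse and longitudinal
photons. They supply the terms which compensate the scale dependence of the
gluon exchange channel, for a ladder of any length. Through Eq.~(\ref{match})
they extend the NNLO prediction by the two highest logarithms of every further
order.

The photon impact factor which enters is not specific to this process. Its
$C_F$ part corrects the published closed form and agrees with the three-loop
coefficient function of $F_L$. Its odd part is needed whenever the other end of
the ladder is not a photon, in particular for forward jets.

The numerical confrontation with the H1 data remains to be done. Since the NLL
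corrections are large, it will probably also require a resummation of their
collinear poles, such as the one carried out for $\gamma^*\gamma^*$ scattering
in Ref.~\cite{cls}.

\end{document}
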